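\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Random dynamical systems, rough paths and monotone drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give sharp conditions on the drift under which a rough differential equation with bounded diffusion coefficient generates a random dynamical system. For fractional Brownian motion with Hurst index $H\in(1/4,1)$, the tangential part of the drift may grow like $|x|^{1/(1-H)}$, and this exponent is optimal. A one-sided Lipschitz condition, with no growth assumption, rules out explosion if and only if $H\ge1/3$. On its own, it guarantees uniqueness if and only if $H=1/2$.
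\end{abstract}

\maketitle

\section*{Introduction}

A rough differential equation
\begin{equation}\label{eq}
dy_t=b(y_t)\,dt+\sigma(y_t)\,d\bX_t(\omega),\qquad y_t\in\R^m,
\end{equation}
is solved one realisation of the noise at a time. Suppose that the increments of $\bX$ are compatible with a measure-preserving shift. The solutions then form a random dynamical system \cite{Arn98} as soon as two things are known outside a single null set: each initial condition has exactly one solution, and no solution explodes. When $\sigma$ is bounded and regular, both are questions about the drift.

Bailleul, Riedel and Scheutzow \cite[Section 3]{BRS17}, building on \cite{RS17}, answered them under four conditions on the continuous vector field $b$. Two are global:
\begin{equation}\label{old}
\langle b(x),x\rangle\le C(1+|x|^2),\qquad |b_\perp(x)|\le C(1+|x|),
\end{equation}
where $b_\perp(x)$ is the component of $b(x)$ orthogonal to $x$. The other two ask that, on bounded sets, the component of $b(x)-b(y)$ along $x-y$ be at most $C|x-y|$, and that the orthogonal component have norm at most $C|x-y|$. The conditions on orthogonal components are not needed to solve It\^o equations, and they exclude drifts as simple as $-\nabla(x_1^4+x_2^4)$ or the Lorenz vector field.

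\medskip

We determine how much of these conditions is really needed. Theorem \ref{main} weakens all four, for every rough cocycle. For fractional Brownian motion with Hurst index $H\in(1/4,1)$ we obtain the following picture. Each positive statement holds in all dimensions and for all admissible $\sigma$, and each negative statement is an explicit almost sure counterexample.
\begin{itemize}
\item For locally Lipschitz drifts satisfying the first condition in \eqref{old}, the bound $|b_\perp(x)|\le C(1+|x|)^q$ ensures a random dynamical system if and only if $q\le 1/(1-H)$. For additive noise the condition is $q\le1+1/(1-H)$ (Corollary \ref{power}).
\item For locally Lipschitz drifts of arbitrary growth, the one-sided Lipschitz condition
\begin{equation}\label{osl}
\langle b(x)-b(y),x-y\rangle\le L|x-y|^2\qquad(x,y\in\R^m)
\end{equation}
ensures a random dynamical system if and only if $H\ge1/3$. Below $1/3$, even the gradient flow of a smooth convex function on $\R^2$ can be driven to explosion (Theorems \ref{third} and \ref{convex}).
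\item For merely continuous drifts, \eqref{osl} ensures a random dynamical system if and only if $H=1/2$ (Theorem \ref{unique}).
\end{itemize}
The hardest case is $1/3\le H<1/2$ in the second statement, which our pathwise criterion does not reach. There we show that all solutions are shadowed, at every time scale, by a small deterministic family of noise-free orbits. This allows us to exploit Gaussian cancellations for all initial conditions at once.

\medskip

We turn to earlier work. An example in \cite{CHJ13} shows that the radial bound in \eqref{old} does not prevent pathwise explosion. For Brownian noise, Scheutzow and Schulze \cite{SS17} construct a semiflow of It\^o solutions under \eqref{osl}, and they allow quadratic tangential growth when the noise is additive. The best general growth criteria we know are those of Li and Ying \cite{LY25}, extended to branched rough paths in \cite{Yin26}. For an $\alpha$-H\"older driver and linear radial growth, the criteria of \cite{LY25} allow $|b(x)|\le C|x|^q$ at infinity with $q<1+\alpha/2$ if $1/3<\alpha\le1/2$, and with $q<1+\alpha$ if $\alpha>1/2$. For additive noise they allow tangential growth of order $2+\alpha$. For Brownian motion this gives exponents below $5/4$ and $5/2$, where the sharp values turn out to be $2$ and $3$. These papers also treat unbounded $\sigma$, which we do not. Radial damping is studied in \cite{BCMW22}. Chemnitz, Engel and Scheutzow \cite{CES26} show that additive Brownian noise can make a planar shear flow explode, for instance when the angular speed is $|x|^5$. Gassiat \cite{Gas21} proved non-uniqueness for reflected equations when $H<1/2$, and our example for $H<1/3$ uses a related rectification of the noise by the drift.

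Several of our tools are borrowed. The flow decomposition is that of \cite{RS17}, and the counting of small intervals follows \cite{CLL13}. Inequality \eqref{cepa} is familiar from the multivalued Skorokhod problem \cite{Cep98}. Chaining over deterministic test paths goes back to Davie \cite{Dav07}, and the uniqueness proof for $H=1/2$ follows Shaposhnikov \cite{Sha16}. A frozen coordinate is already used to defeat strong completeness in \cite{LS11}.

\medskip

Section \ref{s1} fixes the notion of solution and measures the roughness of the driver. Section \ref{s2} proves the general criterion and its optimality. Section \ref{s3} is devoted to one-sided Lipschitz drifts. Three Gaussian estimates are proved in the Appendix.

\subsection*{Notation and basic definitions}

$\bullet$ We write $\hat x=x/|x|$. The drift $b$ is always continuous. The constants $C,c>0$ may change from line to line, and we take $L\ge0$ in \eqref{osl}.

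$\bullet$ Throughout, $\bX$ is a geometric $p$-rough path over $\R^d$, indexed by $\R$, with first level $X$. We take $p>1$, which is no loss of generality. Its homogeneous $p$-variation norm is $\|\bX\|_{[s,t]}$, so that $\|\bX\|^p_{[s,t]}$ is a control, that is, continuous, superadditive and zero on the diagonal. As in \cite{BRS17}, we assume $\sigma\in\mathcal C_b^{\gamma+1}$ for some $\gamma>p$. A \emph{rough cocycle} over a metric dynamical system $(\Omega,\mathcal F,\P,\theta)$ is a random rough path with $\bX_{s,s+t}(\omega)=\bX_{0,t}(\theta_s\omega)$ for all $s,t,\omega$.

$\bullet$ The natural lift $\bB$ of a fractional Brownian motion $B$ with index $H\in(1/4,1)$ can be realised as a rough cocycle \cite[Section 2.1]{BRS17}. In this case we assume $\gamma>1/H$ and take $p>1/H$ close to $1/H$. We set $\beta=\min(1,2-2H)$.

$\bullet$ Equation \eqref{eq} \emph{generates a random dynamical system} if the following holds on a $\theta$-invariant set of full measure, equipped with the trace $\sigma$-field. Every initial condition $(s,x)$ has a unique solution on $[s,\infty)$. Moreover the solution $\varphi_t(\omega)x$ started from $(0,x)$ is measurable, continuous in $(t,x)$, and satisfies $\varphi_{t+s}(\omega)=\varphi_t(\theta_s\omega)\circ\varphi_s(\omega)$.

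\section{Solutions and the order of a rough path}\label{s1}

Let $\psi_{s,t}$ be the flow of \eqref{eq} with $b=0$, and put $M_{s,t}=(D\psi_{s,t})^{-1}$. We use the following facts from \cite[Chapter 10 and Section 11.2]{FV10}. The maps $\psi_{s,t}$ are $\mathcal C^2$ diffeomorphisms, and $\psi,\psi^{-1},M$ are continuous in $(s,t,x,\bX)$. If $\|\bX\|_{[s,t]}\le\eta\le1$, then uniformly in $x$,
\begin{equation}\label{flow}
\begin{gathered}
|\psi_{s,t}(x)-x|+|D\psi_{s,t}(x)-\mathrm{Id}|+|M_{s,t}(x)-\mathrm{Id}|\le C\eta,\\
|DM_{s,t}(x)|\le C,\qquad|\psi_{s,t}(x)-x-\sigma(x)X_{s,t}|\le C\eta^2.
\end{gathered}
\end{equation}
As in \cite{RS17,BRS17}, a continuous path $y$ is a \emph{solution} on $[s,t]$ if $\chi_u=\psi_{s,u}^{-1}(y_u)$ solves
\begin{equation}\label{ode}
\dot\chi_u=M_{s,u}(\chi_u)\,b(\psi_{s,u}(\chi_u)).
\end{equation}
By the chain rule, this property does not depend on the base point $s$. By Peano's theorem, solutions exist and can be continued as long as they stay bounded. If $\|\bX\|_{[s,t]}\le\eta\le1$, then on $[s,t]$
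\begin{equation}\label{near}
|y-\chi|\le C\eta,\qquad|\dot\chi-b(y)|\le C\eta\,|b(y)|.
\end{equation}

\begin{lem}\label{gen}
Let $\bX$ be a rough cocycle. Suppose that, almost surely, every initial condition $(s,x)$ has a unique solution and that this solution does not explode. Then \eqref{eq} generates a random dynamical system. If the hypothesis holds for every $\omega$, no null set has to be removed.
\end{lem}

\begin{proof}
Since $\psi_{s,t}(\theta_h\omega)=\psi_{s+h,t+h}(\omega)$, the set of $\omega$ with the stated property is invariant, and uniqueness gives the cocycle identity on it. The right-hand side of \eqref{ode} depends continuously on $\bX$, locally uniformly. Solutions of continuous ordinary differential equations depend continuously on the data wherever uniqueness holds \cite[Chapter II, Theorem 3.2]{Har64}. Hence $\varphi$ is a continuous function of $(t,x,\bX(\omega))$, and in particular it is measurable.
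\end{proof}

The same continuity shows that the solution is the limit of solutions driven by smooth approximations of $\bX$. It is therefore a solution in the sense of Friz and Victoir.

\begin{defn}
Let $N_\eta(s,t)$ be the least number of pieces into which $[s,t]$ can be cut so that $\|\bX\|\le\eta$ on each piece. We say that $\bX$ has \emph{order} $r>1$ if every compact interval carries a control $\varpi$ such that, for all small enough $\eta$ and all subintervals $[s,t]$,
\begin{equation}\label{order}
N_\eta(s,t)\le\eta^{-r}\varpi(s,t)+\eta^{-1/2}.
\end{equation}
\end{defn}

Every $p$-rough path has order $p$, because $N_\eta(s,t)\le1+\eta^{-p}\|\bX\|_{[s,t]}^p$. The next lemma lets us reach critical exponents, although $B$ has infinite $1/H$-variation.

\begin{lem}\label{fbmorder}
Almost surely, $\bB$ has order $1/H$.
\end{lem}

\begin{proof}
Let $\eta=2^{-n}$ and $k=\lceil\eta^{-1/4}\rceil$, and cover $[-T,T]$ by blocks of length $k\eta^{1/H}$. By scaling and Lemma \ref{count}, a given block has $N_\eta\le Ck$ except with probability $e^{-10k^\beta}$. By the Borel--Cantelli lemma, $N_\eta(s,t)\le C\eta^{-1/H}(t-s)+2Ck$ for all large $n$ and all $[s,t]\subset[-T,T]$. Monotonicity in $\eta$ gives \eqref{order}.
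\end{proof}

\section{Random dynamical systems under a sharp growth condition}\label{s2}

\subsection{Generation}
Fix $r>1$. Put $\kappa=1$ if $\sigma$ is constant, and $\kappa=0$ otherwise. In the following two conditions, an inward component of the drift is allowed to pay for a large tangential one.

\begin{itemize}
\item[(G)] There is a nondecreasing $f:[0,\infty)\to[1,\infty)$ with $\int^\infty d\rho/f(\rho)=\infty$ such that
\[
\langle b(x),\hat x\rangle+\frac{|b(x)|}{|x|^\kappa f(|x|)^{1/(r-1)}}\le f(|x|)\qquad\text{for }|x|\ge1.
\]
\item[(L)] For every ball there is a nonincreasing $\lambda:(0,1]\to[1,\infty)$ with $\int_0d\rho/(\rho\lambda(\rho))=\infty$ such that, for $x,y$ in the ball with $\rho=|x-y|\in(0,1]$,
\[
\frac{\langle b(x)-b(y),x-y\rangle}{\rho^2}+\frac{|b(x)-b(y)|}{\rho\,\lambda(\rho)^{1/(r-1)}}\le\lambda(\rho).
\]
\end{itemize}

\begin{thm}\label{main}
Let $\bX$ have order $r$. Under {\rm(G)} no solution explodes, and under {\rm(L)} solutions are unique. If both hold, then \eqref{eq} generates a random dynamical system in each of the following cases:
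\begin{itemize}
\item[(i)] $\bX$ is any $p$-rough cocycle and $r=p$, with no exceptional set;
\item[(ii)] $\bX=\bB$ and $r=1/H$.
\end{itemize}
\end{thm}

\begin{proof}
We work on a compact time interval with control $\varpi$. Suppose that a solution $y$ is unbounded. For each large $R=2^n$ there is then an interval $[s_n,t_n]$ during which $|y|$ goes from $R$ to $2R$ without leaving $[R,2R]$, and these intervals do not overlap. Put $f_n=f(2R)$ and $\eta=c_0f_n^{-1/(r-1)}$, where $c_0$ is small and independent of $n$. Cut $[s_n,t_n]$ into $N_\eta(s_n,t_n)$ pieces, and define $\chi$ on each piece from its left endpoint. We have \eqref{near} and $|\hat\chi-\hat y|\le C\eta/R$, and $\dot\chi=b(y)$ if $\sigma$ is constant. Hence, by (G),
\[
\frac{d}{du}|\chi|\le\langle b(y),\hat y\rangle+C\eta R^{-\kappa}|b(y)|\le f_n .
\]
Passing from $\chi$ back to $y$ at the end of a piece costs at most $C\eta$. Summing and using \eqref{order}, we get
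\[
R\le f_n(t_n-s_n)+C\eta N_\eta(s_n,t_n)\le C_{c_0}f_n\big(t_n-s_n+\varpi(s_n,t_n)\big)+C.
\]
By superadditivity, $\sum_n2^n/f(2^{n+1})<\infty$. This contradicts the assumption on $f$.

Next let $y,y'$ be distinct solutions with the same initial condition. On a compact interval on which they differ, they stay in a fixed ball. Put $\delta=y-y'$ and $\Delta b=b(y)-b(y')$. There are non-overlapping intervals $[s_n,t_n]$, for large $n$, during which $|\delta|$ goes from $2^{-n-1}$ to $2^{-n}$ and stays between these values. Put $\lambda_n=\lambda(2^{-n-1})$ and $\eta=c_0\lambda_n^{-1/(r-1)}$, and cut as before. On each piece, $e=\chi-\chi'$ satisfies
\[
|\delta-e|\le C\eta|e|,\qquad \dot e=M(\chi)\Delta b+\big(M(\chi)-M(\chi')\big)b(y').
\]
Therefore, by \eqref{flow} and (L),
\[
\frac{d}{du}\log|e|\le\frac{\langle\Delta b,\delta\rangle}{|\delta|^2}+C\eta\frac{|\Delta b|}{|\delta|}+C\le\lambda_n+C .
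\]
Passing from $\log|e|$ to $\log|\delta|$ costs at most $C\eta$ per piece, so
\[
\log2\le C_{c_0}\lambda_n\big(t_n-s_n+\varpi(s_n,t_n)\big)+Cc_0^{1/2}.
\]
For small $c_0$ this forces $\sum_n1/\lambda_n<\infty$, contradicting the assumption on $\lambda$. Statements (i) and (ii) now follow from Lemmas \ref{gen} and \ref{fbmorder}.
\end{proof}

\begin{example}\label{ex}
(a) Let $f$ be as in (G), and suppose that for $|x|\ge1$
\[
\langle b(x),\hat x\rangle\le f(|x|),\qquad|b_\perp(x)|\le|x|^\kappa f(|x|)^{r/(r-1)} .
\]
Since $|b|\le|\langle b,\hat x\rangle|+|b_\perp|$, condition (G) holds with $3f$. The same computation for $b(x)-b(y)$ shows that the two local conditions of \cite{BRS17} imply (L) with constant $\lambda$. So Theorem \ref{main} contains the result of \cite{BRS17}. Condition (L) holds in particular for all locally Lipschitz drifts.

(b) Suppose that $b$ satisfies \eqref{osl}. Taking for $y$ the unit vector $-b(x)/|b(x)|$, or $0$ if $b(x)=0$, we obtain
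\begin{equation}\label{cepa}
\langle b(x),x\rangle+|b(x)|\le C(1+|x|^2).
\end{equation}
Hence (G) holds with $f(\rho)=C(1+\rho)$ whenever $r\le2$.
\end{example}

\subsection{Optimality}
For $r=1/H$ we have $r/(r-1)=1/(1-H)$. The integral test in Example \ref{ex}(a) is then exact, even when the radial part of the drift is bounded.

\begin{thm}\label{sharp}
Let $H\in(1/4,1)$ and $\kappa\in\{0,1\}$, and let $f:[0,\infty)\to[1,\infty)$ be nondecreasing with $\int^\infty d\rho/f(\rho)<\infty$. There are smooth vector fields $b$ and $\sigma\in\mathcal C_b^\infty$ on $\R^{5-\kappa}$, with $\sigma$ constant if $\kappa=1$, such that
\[
\langle b(x),x\rangle\le|x|,\qquad|b(x)|\le1+|x|^\kappa f(|x|)^{1/(1-H)},
\]
and, for scalar $B$, almost surely some solution explodes.
\end{thm}

\begin{proof}
We store the future of the noise in the initial condition. Fix a nonzero $\vartheta\in\mathcal C_c^\infty(0,1)$ with $|\vartheta'|\le1/2$, and set
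\[
c_1=\tfrac12\E\Big|\int\sin\vartheta\,dB\Big|,\qquad h_n=f(2^n)^{-1/(1-H)},\qquad K_n=\lceil2^{n+1}h_n^{-H}/c_1\rceil .
\]
Starting at time $0$, lay stages $n=1,2,\dots$ end to end, where stage $n$ consists of $K_n$ cells of length $h_n$. Their total length $T$ is finite, because $K_nh_n\le C2^n/f(2^n)$. Number all the cells by $k\ge0$. Let $\vartheta_k$ be $\vartheta$ transported affinely to cell $k$, and put $\zeta_k=\int\sin\vartheta_k\,dB$. By Lemma \ref{lln}, scaling and the Borel--Cantelli lemma, the sum of $|\zeta_k|$ over stage $n$ is almost surely at least $2^{n+1}$ for all large $n$.

Let $\varsigma:\R\to[-1,1]$ be smooth and $1$-periodic, equal to $-1$ on $[0,\frac14]$ and to $1$ on $[\frac12,\frac34]$. By choosing the digits of $\xi$ in base $4$ from $\{0,2\}$, we can make $(\varsigma(4^k\xi))_{k\ge0}$ any sequence of signs. Put $\Theta(\tau,\xi)=\sum_k\varsigma(4^k\xi)\vartheta_k(\tau)$, and let $\Theta_n$ be the part of this sum coming from stage $n$. Let $a:\R\to[0,1]$ be smooth, with $a=0$ on $(-\infty,0]$ and $a=1$ on $[1,\infty)$. Define
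\[
\Lambda(\tau,\xi,\rho)=\sum_na(\rho-2^n)\,\partial_\tau\Theta_n(\tau,\xi).
\]
This sum is locally finite, so $\Lambda$ is smooth, and $|\Lambda|\le\frac12f(|\rho|)^{1/(1-H)}$.

Given $\omega$, choose $\xi$ with $\varsigma(4^k\xi)=\sgn\zeta_k$ for all $k$. Write $\Theta_t=\Theta(t,\xi)$ and $Z_t=Z_0+\int_0^t\sin\Theta\,dB$. Across cell $k$ the path $Z$ increases by $|\zeta_k|$, and within a cell it oscillates by at most $C\sup_{[0,T]}|B|$. For $Z_0$ large enough, we thus have $Z\ge2^n+1$ throughout stage $n$, for every $n$.

If $\kappa=0$, take coordinates $(\tau,\xi,u,z)\in\R^2\times\C\times\R$ and set
\[
b=\big(1,\,0,\,i\Lambda(\tau,\xi,z)\,a(2-|u|)\,u,\,0\big),\qquad\sigma=\big(0,\,0,\,0,\,a(2-|u|)\operatorname{Im}u\big).
\]
Then $(t,\xi,e^{i\Theta_t},Z_t)$ is a solution, and it explodes at time $T$.

If $\kappa=1$, take coordinates $(\tau,\xi,v)\in\R^2\times\C$, and set $b=(1,0,-i\Lambda(\tau,\xi,|v|)v)$ and $\sigma=(0,0,1)$. The path $v_t=e^{-i\Theta_t}\big(iZ_0+\int_0^te^{i\Theta}dB\big)$ satisfies $|v_t|\ge Z_t$. Hence $(t,\xi,v_t)$ is a solution, and it explodes at time $T$. In both cases $\langle b(x),x\rangle=\tau$.
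\end{proof}

Taking powers for $f$ in Example \ref{ex}(a) and Theorem \ref{sharp} gives the following.

\begin{cor}\label{power}
Let $\bX=\bB$. Consider the locally Lipschitz drifts with $\langle b(x),x\rangle\le C(1+|x|^2)$ and $|b_\perp(x)|\le C(1+|x|)^q$. Equation \eqref{eq} generates a random dynamical system for all such $b$ and all $\sigma$ if and only if $q\le1/(1-H)$. It does so for all such $b$ and all constant $\sigma$ if and only if $q\le1+1/(1-H)$.
\end{cor}

\section{One-sided Lipschitz drifts}\label{s3}

In this section $\bX=\bB$. Example \ref{ex}(b) excludes explosion under \eqref{osl} when $H\ge1/2$. The true threshold is lower.

\subsection{Non-explosion for $H\ge1/3$}
Set $g(x)=\sqrt{1+|x|^2}-1$ and $[x]=1\wedge|x|$, so that $[x]^2\le3g(x)$. Since $\nabla g(x)=x/\sqrt{1+|x|^2}$, condition \eqref{osl} gives
\begin{equation}\label{gmono}
\langle\nabla g(x-z),b(x)-b(z)\rangle\le2L\,g(x-z).
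\end{equation}
The function $\Phi(x,z)=\nabla g(x-z)^{\mathsf T}\sigma(x)$ is bounded and Lipschitz, and $\Phi(z,z)=0$. In particular, $|\Phi(x,z)-\Phi(x',z)|\le C[x-x']$.

\begin{prop}\label{key}
Let $1/3\le H<1/2$ and assume \eqref{osl}. There is a constant $C_*\ge1$ such that the following holds almost surely for all large $n$, with $\eta=2^{-n}$. If $y$ is any solution on an interval $[s,t]\subset[0,1]$ with $|y|\le\eta^{-1}$ and $\int_s^t|b(y)|\le\eta^{-3}$, then
\[
g(y_t)-g(y_s)\le\int_s^t\langle\nabla g(y),b(y)\rangle+C_*\Big(\eta\int_s^t|b(y)|+\frac n\eta(t-s)+\frac1{n\eta}\Big).
\]
\end{prop}

\begin{proof}
Constants do not depend on $n$, on $y$, or on the number $K$ introduced in Step 4. Let $\ell$ be the power of two with $n\eta^{1/H}\le\ell<2n\eta^{1/H}$. The intervals $[k2^j\ell,(k+1)2^j\ell]\subset[0,1]$ are said to have \emph{level} $j$. Those of level $0$ are called \emph{cells}.

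\smallskip
\emph{Step 1: comparison paths.} By \eqref{osl}, the equation $\dot z=b(z)$ has a global semiflow $S$ with $|S_tx-S_tx'|\le e^{Lt}|x-x'|$. Taking $x'=S_\eps x$ and letting $\eps\to0$ gives $|b(S_tx)|\le e^{Lt}|b(x)|$. For each power of two $v\in[1,\eta^{-6}]$, choose an $\eta$-dense subset of $\{|x|\le\eta^{-1},\,|b(x)|\le v\}$ with at most $C\eta^{-2m}$ points. Let $\cZ$ consist of the zero path and of the paths $u\mapsto S_{(u-a)_+}x$ on $[0,1]$, where $x$ is one of the chosen points and $a\in\eta^7\Z\cap[0,1]$.

The set $\cZ$ is deterministic and has at most $\eta^{-C}$ elements. If $u\in[0,1]$, $|x|\le\eta^{-1}$ and $|b(x)|\le\eta^{-6}$, then some $z\in\cZ$ satisfies
\begin{equation}\label{net}
\dot z=b(z)\text{ on }[u,1],\qquad|z_u-x|\le C\eta,\qquad\Lip(z)\le C(1+|b(x)|).
\end{equation}

\smallskip
\emph{Step 2: the good event.} Almost surely, the following two properties hold for all large $n$.
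\begin{itemize}
\item[(a)] Every cell has $N_\eta\le Cn$.
\item[(b)] We have $|\int_JF\,dB|\le C\sqrt n\,\|\int_JF\,dB\|_{L^2(\P)}$ whenever the interval $J$ is a union of cells and $F=\Phi(z,\bar z)-\Phi(z',\bar z)$ with $z,z',\bar z\in\cZ$.
\end{itemize}
Indeed, (a) follows from Lemma \ref{count} and scaling, as there are at most $8^n$ cells. Property (b) is a union bound over at most $\eta^{-C}$ Gaussian variables. From now on the argument is deterministic.

Put $\nu=1/4-H/2>0$. We claim that, for $J$ and $F$ as in (b),
\begin{equation}\label{gauss}
\Big|\int_JF\,dB\Big|\le C2^{-\nu j}\Big(w+\sqrt w\,\sup_J|F|\Big)
\quad\text{if }|J|\le2^j\ell\text{ and }w\ge2^jn^2\eta^2+\eta|J|\Lip(F).
\end{equation}
To see this, apply Lemma \ref{var} with $\eps=\max(\sqrt w,\sup_J|F|)$ and $V=\eps\sqrt w/\eta$. The left-hand side is then at most
\[
C\eps\sqrt w\cdot\sqrt n\,(2^j\ell)^H\eta^{H-1/2}w^{-1/4-H/2}.
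\]
Inserting $\ell<2n\eta^{1/H}$ and $w\ge2^jn^2\eta^2$ in the second factor, all powers of $n$ and $\eta$ cancel, and what remains is $C2^{-\nu j}$.

\smallskip
\emph{Step 3: one cell.} For $\bar z\in\cZ$ and $[a,c]\subset[s,t]$, define the additive quantity
\[
\Delta^{\bar z}(a,c)=g(y_c-\bar z_c)-g(y_a-\bar z_a)-\int_a^c\langle\nabla g(y-\bar z),b(y)-\dot{\bar z}\rangle .
\]
If $[a,c]$ lies in a cell and $z\in\cZ$, then
\begin{equation}\label{cell}
\Big|\Delta^{\bar z}(a,c)-\int_a^c\Phi(z,\bar z)\,dB\Big|\le C\Big(\eta\int_a^c\big(|b(y)|+|\dot z|+|\dot{\bar z}|\big)+n\eta^2+n\eta\sup_{[a,c]}[y-z]\Big).
\end{equation}
By (a), it is enough to prove this with $1$ in place of $n$ when $\|\bB\|_{[a,c]}\le\eta$. In that case define $\chi$ from the base point $a$. By \eqref{near}, $g(\chi_c-\bar z_c)-g(y_a-\bar z_a)$ differs from the integral in $\Delta^{\bar z}(a,c)$ by at most $C\eta\int_a^c(|b(y)|+|\dot{\bar z}|)$. By \eqref{flow},
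\[
g(y_c-\bar z_c)-g(\chi_c-\bar z_c)=\Phi(y_c,\bar z_c)B_{a,c}+O(\eta^2)=\Phi(z_c,\bar z_c)B_{a,c}+O\big(\eta^2+\eta[y_c-z_c]\big).
\]
Finally, integration by parts shows that $\Phi(z_c,\bar z_c)B_{a,c}$ differs from $\int_a^c\Phi(z,\bar z)dB$ by at most $C\eta\int_a^c(|\dot z|+|\dot{\bar z}|)$. This proves \eqref{cell}. When $z=\bar z$, the integral against $B$ in \eqref{cell} vanishes.

\smallskip
\emph{Step 4: chaining.} For an interval $I$ of level $j$, let $I^-$ be the preceding interval of that level. Let $I^*$ be the union of $I$ and the three preceding ones, and call $I$ \emph{admissible} if $I^*\subset[s,t]$. Put
\[
W(J)=\eta\int_J|b(y)|+n\eta^{2-1/H}|J| ,
\]
so that $W(I)\ge2^jn^2\eta^2$. For admissible $I$, pick $u_I\in I^-$ with $|b(y_{u_I})|\le|I|^{-1}\int_{I^-}|b(y)|$. This number is at most $\eta^{-3}/\ell\le\eta^{-6}$. Let $z^I\in\cZ$ be given by \eqref{net} for $u=u_I$ and $x=y_{u_I}$. Then $\eta|I|\Lip(z^I)\le CW(I^*)$.

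For $K\ge1$, consider the statement
\begin{equation}\tag{$\mathrm H_j$}
\sup_J\,[y-z^J]^2\le KW(J^*)\quad\text{for all admissible $J$ of level at most $j$}.
\end{equation}
Fix $\bar z\in\cZ$ and put $w_J=W(J^*)+\eta|J|\Lip(\bar z)$. We show that $(\mathrm H_j)$ implies
\begin{equation}\label{chain}
|\Delta^{\bar z}(a,c)|\le C\Big(\sqrt K\,w_I+\sqrt{w_I}\,\sup_{[a,c]}[y-\bar z]\Big)
\end{equation}
for every admissible $I$ of level $j$ and every $[a,c]\subset I$.

The incomplete cells at the two ends are handled by \eqref{cell} with $z=\bar z$, since $n\eta\le\sqrt{w_I}$. So assume that $[a,c]$ is a union of cells. At each level, the intervals $J\subset I$ are admissible and satisfy $\sum_Jw_J\le4w_I$. Apply \eqref{cell} on each cell $J\subset[a,c]$ with $z=z^J$. By $(\mathrm H_j)$ the error is at most $C\sqrt Kw_J$, so the total error is at most $C\sqrt Kw_I$.

Let $J^+$ be the parent of $J$, and put $F_J=\Phi(z^J,\bar z)-\Phi(z^{J^+},\bar z)$. The main terms telescope:
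\[
\sum_{\text{cells }J\subset[a,c]}\int_J\Phi(z^J,\bar z)\,dB=\int_a^c\Phi(z^I,\bar z)\,dB+\sum_{i<j}\ \sum_{J\subset I\text{ of level }i}\int_{J\cap[a,c]}F_J\,dB .
\]
Both $z^J$ and $z^{J^+}$ are close to $y$ on $J$, so $\sup_J|F_J|\le C\sqrt{Kw_{J^+}}$. Also $\eta|J|\Lip(F_J)\le Cw_{J^+}$. By \eqref{gauss}, the term indexed by $J$ is at most $C2^{-\nu i}\sqrt Kw_{J^+}$, and so the double sum is at most $C\sqrt Kw_I$. For the first term we use \eqref{gauss} with $z'=\bar z$, together with
\[
|\Phi(z^I,\bar z)|\le C\big(\sqrt{Kw_I}+[y-\bar z]\big)\quad\text{on }I.
\]
This proves \eqref{chain}.

\smallskip
\emph{Step 5: induction.} We show that $(\mathrm H_j)$ holds for all $j$ if $K$ is a large enough constant. Let $I$ be admissible of level $j$, and assume $(\mathrm H_{j-1})$ if $j\ge1$. Put $W=W(I^*)$, and let $E$ be the maximum of $g(y-z^I)$ on $[u_I,\max I]$. For $u$ in this interval,
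\[
|\Delta^{z^I}(u_I,u)|\le C\big(\sqrt KW+\sqrt{WE}\big).
\]
For $j=0$ this follows from \eqref{cell} with $z=\bar z=z^I$. For $j\ge1$ it follows from \eqref{chain}, applied to the four intervals $J$ of level $j-1$ in $I^-\cup I$, all of which satisfy $J^*\subset I^*$.

By \eqref{net} we have $g(y_{u_I}-z^I_{u_I})\le C\eta^2\le CW$. Inequality \eqref{gmono} and Gronwall's lemma therefore give $E\le C(\sqrt KW+\sqrt{WE})$. Hence $\sup_I[y-z^I]^2\le3E\le C\sqrt KW$. The choice $K\ge C^2$ closes the induction, and we now fix such a $K$.

\smallskip
\emph{Step 6: conclusion.} Take $\bar z=0$ and the level $j\ge0$ with $\eta/n\le2^j\ell<2\eta/n$. There are at most $n(t-s)/\eta$ admissible intervals $I$ of this level. By \eqref{chain}, each contributes at most $C(W(I^*)+1)$ to $\Delta^0(s,t)$. The rest of $[s,t]$ is covered by at most $5\cdot2^j$ cells. By \eqref{cell} with $z=\bar z=0$, these contribute at most $C(\eta\int_s^t|b(y)|+2^jn\eta)$. Now $2^jn\eta\le2\eta^{2-1/H}/n$, and $\eta^{2-1/H}\le\eta^{-1}$ because $H\ge1/3$. Adding the contributions gives the result.
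\end{proof}

\begin{thm}\label{third}
Let $H\in[1/3,1)$ and let $b$ satisfy \eqref{osl}. Almost surely, no solution of \eqref{eq} explodes. If $b$ also satisfies {\rm(L)} with $r=1/H$, for instance if it is locally Lipschitz, then \eqref{eq} generates a random dynamical system.
\end{thm}

\begin{proof}
By Theorem \ref{main}, Example \ref{ex}(b) and Lemma \ref{gen}, it remains to exclude explosion for $H<1/2$. By stationarity we may work on $[0,1]$. Put $R=2^n/(4C_*)$. For $|x|\le R$ and large $n$, inequality \eqref{cepa} gives $\langle\nabla g(x),b(x)\rangle\le CR-|b(x)|/(2R)$. If $|y|\le R$ on $[s,t]$ and $\int_s^t|b(y)|\le8^n$, Proposition \ref{key} thus yields
\[
g(y_t)-g(y_s)+\frac1{4R}\int_s^t|b(y)|\le CR\Big(n(t-s)+\frac1n\Big).
\]
This implies $\int_s^t|b(y)|\le CnR^2<8^n$. By continuity in $t$, the restriction on $\int_s^t|b(y)|$ can therefore be dropped. As $g$ increases by at least $R/4$ between the radii $R/2$ and $R$, a solution needs time at least $c/n$ to cross this shell. Since $\sum1/n=\infty$, it cannot explode.
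\end{proof}

\subsection{Explosion for $H<1/3$}

\begin{thm}\label{convex}
There is a smooth convex function $U:\R^2\to[0,\infty)$ with the following property. Let $H\in(1/4,1/3)$, $d=1$, $b=-\nabla U$ and $\sigma(u,z)=(1,\sin u)$. Almost surely, the solution started at time $0$ from $(0,z_0)$ explodes for all large enough $z_0$.
\end{thm}

\begin{proof}
Let $\Gamma$ be smooth and convex, with $\Gamma=0$ on $(-\infty,0]$ and $\Gamma'=1$ on $[1,\infty)$. With $\eps_k=k2^{-k}$, set
\[
U(u,z)=\sum_{k\ge2}k2^k\,\Gamma\Big(z-2^k+\sqrt{1+u^2/\eps_k^2}\Big).
\]
The square root is at most $1+2^k|u|/k$, so the sum is locally finite. Hence $U$ is smooth and convex. Writing $a_k\in[0,1]$ for the value of $\Gamma'$ in the $k$-th term, we have
\[
\partial_zU=\sum_kk2^ka_k,\qquad\partial_uU=\sum_k4^ka_k\frac{u}{\sqrt{\eps_k^2+u^2}} .
\]
The equation for $u$ is $du=dB-\partial_uU\,dt$, and $u\,\partial_uU\ge0$. Thus $|u_t|$ is at most the oscillation of $B$ on $[0,t]$. Fix a random $t_0\in(0,1]$ for which this oscillation is at most $1$.

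The function $Z=z+\cos u$ is invariant under $\psi$, so $\dot Z=\sin u\,\partial_uU-\partial_zU$. If $|u|\le1$ and $2^n\le Z\le2^{n+2}$ with $n\ge3$, then $a_{n-1}=1$, and $a_k=0$ for $k\ge n+4$. Using $u\sin u\ge u^2/2$ and $u^2/\sqrt{\eps^2+u^2}\ge|u|-\eps$, we obtain in this region
\begin{equation}\label{push}
|\partial_uU|\le C4^n,\qquad\dot Z\ge\tfrac18 4^n|u|-Cn2^n .
\end{equation}

The noise keeps $|u|$ from being too small on average. Fix a nonzero $\alpha\in\mathcal C^\infty_c(0,1)$ with $|\alpha|,|\alpha'|\le1$. Cut $[0,1]$ into cells $J$ of length $8^{-n}$, and let $\alpha_J$ be $\alpha$ transported to $J$. If \eqref{push} holds on $J$, integration by parts gives
\[
\frac1{|J|}\int_J|u|\ge\Big|\int\alpha_J\,du\Big|\ge\Big|\int\alpha_J\,dB\Big|-C2^{-n}.
\]
Group the cells into $2^n$ blocks of $4^n$ consecutive cells. Apply Lemma \ref{lln}, where now $\beta=1$, and the Borel--Cantelli lemma. Almost surely, for all large $n$, the average of $|\int\alpha_JdB|$ over each block is at least $c2^{-3Hn}$. This dominates $2^{-n}$, since $3H<1$.

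Suppose that $Z_s\in[2^{n+1},2^{n+2})$, with $n$ large and $s+n^{-2}\le t_0$. By \eqref{push}, within time $n^{-2}$ the path $Z$ cannot reach $2^n$ before $2^{n+2}$. If it stayed below $2^{n+2}$ during this time, it would increase by at least
\[
\big(c\,2^{(2-3H)n}-Cn2^n\big)n^{-2}>2^{n+2},
\]
which is absurd. So it reaches $2^{n+2}$ within time $n^{-2}$. Since $\sum n^{-2}<\infty$, the solution explodes before $t_0$ if $z_0$ is large.
\end{proof}

\subsection{Uniqueness}
It remains to decide whether (L) can be deleted from Theorem \ref{third}.

\begin{thm}\label{unique}
\leavevmode
\begin{itemize}
\item[(i)] If $H=1/2$, then \eqref{eq} generates a random dynamical system for every continuous $b$ satisfying \eqref{osl}.
\item[(ii)] If $H\in(1/4,1)\setminus\{1/2\}$, there are vector fields $b$ and $\sigma\in\mathcal C_b^\infty$ on $\R^6$, with $b$ bounded, continuous and satisfying \eqref{osl}, such that for scalar $B$ there are almost surely two solutions starting from $0$ at time $0$.
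\end{itemize}
\end{thm}

\begin{proof}[Proof of {\rm(i)}]
Only uniqueness has to be proved. Let $b_n$ be a mollification of $b$ with $|b_n-b|\le2^{-n}$ on the ball of radius $n$. It satisfies \eqref{osl} with the same $L$, so it has a solution semiflow $\phi^n$. The trajectories of $\phi^n$ are the Stratonovich solutions, by \cite[Theorem 9.1]{FH14} and localisation. It\^o's formula gives
\[
\E|\phi^n_{u,t}(x)-\phi^n_{u,t}(x')|^q\le C_q|x-x'|^q\qquad(q\ge2),
\]
uniformly in $n$ and for bounded $t-u$. Fix a dyadic $t$ and a ball. By Kolmogorov's theorem and the Borel--Cantelli lemma, almost surely for large $n$,
\begin{equation}\label{holder}
|\phi^n_{u,t}(x)-\phi^n_{u,t}(x')|\le2^{n/10}|x-x'|^{9/10}
\end{equation}
for all $x,x'$ in the ball and all $u\in2^{-n}\Z$ in a given compact interval ending at $t$.

Put $h=2^{-n}$. On intervals of length at most $h$ we have $\|\bB\|\le\eta:=Ch^{2/5}$. On such an interval, let $y$ solve \eqref{eq}, and let $y'$ solve it with drift $b$ or $b_n$, from the same point of a fixed bounded set. Then $e=\chi-\chi'$ satisfies $\dot e=b(y)-b(y')+O(\eta)$ and $|y-y'-e|\le C\eta|e|$. By \eqref{osl}, $\frac d{du}|e|\le C|e|+C\eta$. Hence $|y-y'|\le Ch^{7/5}$.

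Now let $y$ be any solution on $[s,t]$, and let $u_0<u_1<\dots$ be the points of $h\Z$ in $[s,t]$. By the last bound and \eqref{holder}, consecutive terms of the sequence $\phi^n_{u_k,t}(y_{u_k})$ differ by at most $Ch^{-1/10}h^{63/50}$. Summing,
\[
|y_t-\phi^n_{u_0,t}(y_{u_0})|\le Ch^{4/25}.
\]
Two solutions that agree at time $s$ differ by at most $Ch^{7/5}$ at time $u_0$. Using \eqref{holder} once more and letting $n\to\infty$, we see that they agree at time $t$. A countable union over $t$, the balls and the compact intervals finishes the proof.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The drift will record an increment of $B$ and use its sign to bet on the next one. Call $[2^{-n},2^{1-n}]$ stage $n$, for $n\ge1$. Cut it into $K_n=\lceil(n2^{nH})^{1/(1-H)}\rceil$ cells of equal length $h$, so that $K_nh^H\asymp n$. Let $\xi_k,\xi_k'$ be the increments of $B$ over the two halves of cell $k$. Put $\varsigma=\sgn(2H-1)$ and $s_k=\varsigma\sgn\xi_k$.

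The correlation of $\xi_k$ and $\xi'_k$ is $2^{2H-1}-1$, so $\E[s_k\xi_k']=ch^H$ with $c>0$. We use Lemma \ref{lln}, a union bound for the minimum below, and the Borel--Cantelli lemma. They give deterministic constants such that, almost surely for large $n$,
\begin{equation}\label{bets}
\Sigma_n:=\sum_k(\xi_k+s_k\xi_k')\ge c_1n,\qquad\sum_k(|\xi_k|+|\xi_k'|)\le C_1n,\qquad\min_k|\xi_k|\ge2^{-C_1n},
\end{equation}
where $k$ runs over stage $n$.

\smallskip
\emph{The coefficients.} In stage $n$ put $\delta=2^{-Dn}$, $\eps=\delta^4$ and $\varrho=\delta^8$, where $D$ is a large constant. In each cell $[a,a+h]$, let $\pi_1,\dots,\pi_4$ be the tent functions of integral $1$ supported on
\[
[a,a+\delta],\quad[a+\tfrac h2-\delta,a+\tfrac h2],\quad[a+\tfrac h2,a+\tfrac h2+\delta],\quad[a+h-\delta,a+h].
\]
Let $T$ be the projection of $\R$ onto $[-1,1]$. Let $c:\R\to[0,1]$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $v\in\C$ put
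\[
Q(v)=i\,c(|v|)\,v,\qquad P(v)=\min\big((|v|-1)_+,2\big)\,\hat v .
\]
In coordinates $(\tau,x,\mu_1,\mu_2,v)\in\R^4\times\C$, set $\sigma=(0,1,0,0,c(|v|)\bar v)$, $b_\tau=1$ and $b_x=0$. For $\tau$ in stage $n$, set
\begin{align*}
b_{\mu_j}&=\eps\delta^{-1}\pi_j(\tau)\big(T(x)-T(\mu_j/\eps)\big),\qquad j=1,2,\\
b_v&=\tfrac\pi2(\pi_3-\pi_4)(\tau)\;T\Big(\frac{\varsigma(\mu_1-\mu_2)}{\eps\delta}\Big)_{\!+}\varrho\,Q(v/\varrho)-C_0(\pi_3+\pi_4)(\tau)\,\varrho\,P(v/\varrho).
\end{align*}
Let these components vanish for $\tau\notin(0,1]$. They are $O(\delta^2)$ in stage $n$, so $b$ is bounded and continuous. It is locally Lipschitz on $\{\tau\ne0\}$.

The matrix $DP$ is symmetric and nonnegative, and it is at least $\frac12\mathrm{Id}$ on the annulus $2<|v|<3$. Outside this annulus $DQ$ is antisymmetric. So the symmetric part of $D_vb_v$ is nonpositive if $C_0$ is large. Moreover $\partial_{\mu_j}b_{\mu_j}\le0$, and all other partial derivatives of $b$ are $O(\delta)$. Integrating along segments gives \eqref{osl}.

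\smallskip
\emph{The solutions.} The equations for $(\tau,x,\mu)$ do not involve $v$. Take a solution of these starting from $0$. Then $\tau=t$, $x=B_t$, and $|\mu_j|\le\eps$ in stage $n$. Together with $v\equiv0$, this is a first solution.

For large $n$ we have $|B|\le1$ in stage $n$. During the pulse $\pi_j$, the ratio $\mu_j/\eps$ then relaxes linearly towards $B$, with total rate $1/\delta$. Since $B$ is $H/2$-H\"older, $(\mu_2-\mu_1)/\eps$ is constant and equal to $\xi_k+O(\delta^{H/2})$ in the second half of cell $k$. For $D$ large, \eqref{bets} shows that the factor $T(\cdot)_+$ in $b_v$ is then $1$ if $s_k=-1$, and $0$ if $s_k=1$. As long as $|v|\le\varrho$, the equation for $v$ is therefore linear:
\begin{equation}\label{lin}
dv=\tfrac\pi2(\pi_3-\pi_4)\mathbf 1_{\{s_k=-1\}}\,iv\,dt+Av\,dB,\qquad A=\operatorname{diag}(1,-1).
\end{equation}

By \eqref{ode}, the transfer matrix of \eqref{lin} across a pulse is within $O(\delta^{H/2})$ of the corresponding rotation. Conjugation by a quarter turn changes $A$ into $-A$. So the transfer matrix across cell $k$ is $\exp((\xi_k+s_k\xi_k')A)+O(\delta^{H/2})$. By \eqref{bets}, for $D$ large and all large $n$, the transfer matrix across stage $n$ is within $2^{-n}$ of $\exp(\Sigma_nA)$. The transfer matrices across initial parts of the stage have norm at most $e^{Cn}$.

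Thus stage $n$ maps the cone $\{|\operatorname{Im}v|\le|\operatorname{Re}v|\}$ into itself, and expands vectors in it by a factor of at least $e^{c_1n/2}$. By compactness, \eqref{lin} has a nonzero solution on some interval $(0,2^{-n_0}]$ that lies in the cone at all times $2^{-n}$ with $n\ge n_0$. In stage $n$ it satisfies $|v|\le Ce^{Cn-cn^2}$, which is less than $\varrho$ for large $n$. Near time $0$ it therefore gives a second solution of \eqref{eq} starting from $0$.
\end{proof}

We do not know whether the integral test in (L) is optimal, nor whether the counterexamples of this paper persist for uniformly elliptic $\sigma$.

\appendix
\section{Three estimates for fractional Brownian motion}

\begin{lem}\label{count}
There is a constant $C$ such that $\P(N_1(0,k)>Ck)\le e^{-10k^\beta}$ for all integers $k\ge1$.
\end{lem}

\begin{proof}
Let $\mathcal H$ be the Cameron--Martin space, and put $q=\max(1,1/(H+1/2))$. Then $1/p+1/q>1$. By \cite[Theorem 9.33 and Lemma 15.58]{FV10}, for almost every path $\omega$, all $\mathsf h\in\mathcal H$ and all intervals $I$,
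\begin{equation}\label{transl}
\|\bB(\omega+\mathsf h)\|_I\le C_2\big(\|\bB(\omega)\|_I+\|\mathsf h\|_{q\text{-var};I}\big).
\end{equation}
Put $c_2=1/(2C_2)$. Let $\mathcal A$ be the set of paths for which \eqref{transl} holds and
\[
\sum_{j<k}\|\bB\|^p_{[j,j+1]}\le2k\,\E\|\bB\|_{[0,1]}^p .
\]
Then $\P(\mathcal A)\ge1/2$, and $N_{c_2}(0,k)\le Ck$ on $\mathcal A$. By Borell's inequality, outside an event of probability $e^{-10k^\beta}$ the path has the form $\omega+\mathsf h$, with $\omega\in\mathcal A$ and $|\mathsf h|_{\mathcal H}^2\le20k^\beta$. By \eqref{transl}, it is enough to cut $[0,k]$ into at most $Ck$ pieces on which $\|\mathsf h\|_{q\text{-var}}\le c_2$.

If $H\ge1/2$, the increments of each component of $B$ are nonnegatively correlated. By Cauchy--Schwarz, $\|\mathsf h\|_{1\text{-var};[0,k]}\le Ck^H|\mathsf h|_{\mathcal H}\le Ck$, which suffices.

If $H<1/2$, then $\beta=1$ and $|\mathsf h|^2_{\mathcal H}=c_HG(\R)$, where
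\[
G(I)=\iint_{I^2}|\mathsf h_u-\mathsf h_v|^2|u-v|^{-2-2H}du\,dv .
\]
The variation embedding of \cite{FV06} gives $\|\mathsf h\|_{q\text{-var};I}\le C|I|^HG(I)^{1/2}$. As $G$ is superadditive and $G(\R)\le Ck$, we can cut $[0,k]$ into at most $Ck$ pieces of length at most $1$ on which $G$ is as small as required.
\end{proof}

\begin{lem}\label{var}
Let $H<1/2$. If $F$ is Lipschitz on an interval $J$, with $|F|\le\eps$ and total variation at most $V$, where $V\ge\eps$, then
\[
\Big\|\int_JF\,dB\Big\|_{L^2(\P)}\le C|J|^H\eps^{1/2+H}V^{1/2-H}.
\]
\end{lem}

\begin{proof}
Extend $F$ by zero. The spectral representation of $B$ and Plancherel's theorem show that the variance equals $c_H\int_\R\|F(\cdot+\tau)-F\|^2_{L^2}|\tau|^{2H-2}d\tau$. We have $\|F(\cdot+\tau)-F\|_{L^2}^2\le C\min(\eps V|\tau|,\eps^2|J|)$. Splitting the integral at $|\tau|=\eps|J|/V$ gives the bound.
\end{proof}

\begin{lem}\label{lln}
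Let $B$ be scalar, let $\alpha:[0,1]\to\R^l$ have bounded variation, and put $\zeta_k=\int_k^{k+1}\alpha(t-k)\,dB_t$. If $F(\zeta_0)\in L^2$ and $\eps>0$, then
\[
\P\Big(\Big|\frac1N\sum_{k<N}F(\zeta_k)-\E F(\zeta_0)\Big|>\eps\Big)\le C_\eps N^{-\beta}.
\]
\end{lem}

\begin{proof}
The sequence $(\zeta_k)$ is stationary and Gaussian. For $k\ge2$, the covariance of $\zeta_0$ and $\zeta_k$ is
\[
H(2H-1)\iint\alpha(s)\otimes\alpha(t)\,|k+t-s|^{2H-2}ds\,dt .
\]
This is $O(k^{2H-2})$, and it vanishes if $H=1/2$. The maximal correlation between functions of two jointly Gaussian vectors is attained by linear functions \cite[Theorem 10.11]{Jan97}. So the covariance of $F(\zeta_0)$ and $F(\zeta_k)$ obeys the same bound. The variance of the sum is therefore at most $CN^{2-\beta}$, and Chebyshev's inequality concludes.
\end{proof}

\begin{thebibliography}{BCMW22}
\bibitem[Arn98]{Arn98} L. Arnold, \emph{Random Dynamical Systems}, Springer, 1998.
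\bibitem[BRS17]{BRS17} I. Bailleul, S. Riedel, M. Scheutzow, Random dynamical systems, rough paths and rough flows, \emph{J. Differential Equations} 262 (2017); arXiv:1612.01955.
\bibitem[BCMW22]{BCMW22} T. Bonnefoi, A. Chandra, A. Moinat, H. Weber, A priori bounds for rough differential equations with a non-linear damping term, \emph{J. Differential Equations} 318 (2022); arXiv:2011.06645.
\bibitem[CLL13]{CLL13} T. Cass, C. Litterer, T. Lyons, Integrability and tail estimates for Gaussian rough differential equations, \emph{Ann. Probab.} 41 (2013).
\bibitem[C\'ep98]{Cep98} E. C\'epa, Probl\`eme de Skorohod multivoque, \emph{Ann. Probab.} 26 (1998).
\bibitem[CES26]{CES26} D. Chemnitz, M. Engel, M. Scheutzow, Stochastic flows with strong shear, Part I: strong completeness and set attractors, arXiv:2610.06321.
\bibitem[CHJ13]{CHJ13} S. Cox, M. Hutzenthaler, A. Jentzen, Local Lipschitz continuity in the initial value and strong completeness for nonlinear stochastic differential equations, arXiv:1309.5595.
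\bibitem[Dav07]{Dav07} A. M. Davie, Uniqueness of solutions of stochastic differential equations, \emph{Int. Math. Res. Not.} (2007).
\bibitem[FH14]{FH14} P. Friz, M. Hairer, \emph{A Course on Rough Paths}, Springer, 2014.
\bibitem[FV06]{FV06} P. Friz, N. Victoir, A variation embedding theorem and applications, \emph{J. Funct. Anal.} 239 (2006).
\bibitem[FV10]{FV10} P. Friz, N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.
\bibitem[Gas21]{Gas21} P. Gassiat, Non-uniqueness for reflected rough differential equations, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 57 (2021); arXiv:2001.11914.
\bibitem[Har64]{Har64} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.
\bibitem[Jan97]{Jan97} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.
\bibitem[LS11]{LS11} X.-M. Li, M. Scheutzow, Lack of strong completeness for stochastic flows, \emph{Ann. Probab.} 39 (2011).
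\bibitem[LY25]{LY25} X.-M. Li, K. Ying, Strong completeness of SDEs and non-explosion for RDEs with coefficients having unbounded derivatives, arXiv:2502.08799.
\bibitem[RS17]{RS17} S. Riedel, M. Scheutzow, Rough differential equations with unbounded drift term, \emph{J. Differential Equations} 262 (2017); arXiv:1605.05604.
\bibitem[SS17]{SS17} M. Scheutzow, S. Schulze, Strong completeness and semi-flows for stochastic differential equations with monotone drift, \emph{J. Math. Anal. Appl.} 446 (2017); arXiv:1603.06775.
\bibitem[Sha16]{Sha16} A. V. Shaposhnikov, Some remarks on Davie's uniqueness theorem, \emph{Proc. Edinb. Math. Soc.} 59 (2016).
\bibitem[Yin26]{Yin26} K. Ying, Non-explosion principles for branched rough differential equations with unbounded coefficients, arXiv:2606.09904.
\end{thebibliography}

\end{document}
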